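\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\del{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\wt{\widetilde}
\renewcommand\P{\mathcal{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Inn{Inn}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\PMod{PMod}
\DeclareMathOperator\LMod{LMod}
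\DeclareMathOperator\Null{Null}
\DeclareMathOperator\Conf{Conf}
\DeclareMathOperator\Push{Push}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\SO{SO}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{mainTheorem}{Theorem}
\renewcommand\themainTheorem{\Alph{mainTheorem}}
\numberwithin{equation}{section}

\title{Generating the Birman--Hilden Kernel of a 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group acting on a closed oriented $3$-manifold, isotopic equivariant diffeomorphisms need not be equivariantly isotopic, and Lucas showed that the group measuring this failure is often not finitely generated. We determine this group up to commensurability for every orientation-preserving action. The generators are equivariant Dehn twists about spheres, and about tori in null-homotopic directions, and finitely many conjugacy classes of them suffice. Consequently the group is always finitely normally generated, and the mapping classes with an equivariant representative form a finitely presented group. We also show that finite normal generation fails in every dimension $n\geq4$, already for a rotation of the $n$-sphere. This settles a question of Lucas in all dimensions.
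\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main questions and result}
Suppose a finite group $G$ acts faithfully on a closed connected oriented smooth manifold $M$ by orientation-preserving diffeomorphisms. Write $\Diff(M)$ for the group of all orientation-preserving diffeomorphisms and $\Diff(M)^G$ for the centralizer of $G$. Forgetting the action gives a homomorphism
\[
\P_G:\Gamma_G(M)=\pi_0(\Diff(M)^G)\longrightarrow\pi_0(\Diff(M))=\Mod(M),
\]
whose image we denote by $\Mod_G(M)$.

For surfaces of genus at least two, $\P_G$ is injective by the theorem of Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH}. Margalit--Winarski \cite[Ques~11.4]{MW} asked what happens in dimension three. Lucas showed that there $\Ker(\P_G)$ is often infinite \cite{Luc1}, and then that in every dimension $n\geq3$ it is often not finitely generated \cite{Luc2}. These results bound the kernel from below. He posed two questions asking for a bound from above.

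\begin{question}[{\cite[Ques~1.2]{Luc1}}]\label{q:gen}
In dimension three, which diffeomorphisms generate $\Ker(\P_G)$?
\end{question}

\begin{question}[{\cite[Ques~1.3]{Luc2}}]\label{q:normal}
In dimension $n\geq3$, is $\Ker(\P_G)$ always normally generated in $\Gamma_G(M)$ by finitely many elements?
\end{question}

Lucas answered both for the double covers of $S^3$ branched over unlinks \cite[Thm~C]{Luc1}. Our main theorem applies to every action on every closed oriented $3$-manifold. It uses the following diffeomorphisms.

\begin{definition}\label{def:null}
Let $S\subseteq M$ be a sphere or torus with a product neighborhood $S\times[0,1]$. Assume each element of $G$ either moves this neighborhood off itself or acts on it through the first coordinate. Let $(r_t)_{t\in\R/\Z}$ be a circle action on $S$, not necessarily effective, which commutes with the stabilizer of $S$ and whose orbits are null-homotopic in $M$. Apply $(x,t)\mapsto(r_t(x),t)$ on $S\times[0,1]$, apply its conjugates on the $G$-translates, and extend by the identity. After smoothing, this is an equivariant diffeomorphism, which we call a \emph{null twist}. The null twists generate a normal subgroup $\Null_G(M)\leq\Gamma_G(M)$.
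\end{definition}

Two subgroups of a group are \emph{commensurable} if their intersection has finite index in both.

\begin{mainTheorem}\label{thm:main}
Let $M$ be a closed connected oriented smooth $3$-manifold, and let $G$ be any finite group of orientation-preserving diffeomorphisms of $M$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Ker(\P_G)$ and $\Null_G(M)$ are commensurable;
\item $\Null_G(M)$ is generated by finitely many $\Gamma_G(M)$-conjugacy classes of null twists;
\item $\Ker(\P_G)$ is the normal closure in $\Gamma_G(M)$ of a finite set, and $\Mod_G(M)$ is finitely presented.
\end{enumerate}
\end{mainTheorem}

Thus, up to finite groups, the Birman--Hilden theorem holds for all $3$-manifolds once one divides by null twists. Theorem \ref{thm:main} is an equivariant counterpart of the results of Laudenbach \cite{Lau}, Luft \cite{Luft} and McCullough, by which mapping classes acting trivially on $\pi_1$ are products of twists about spheres and disks (see \cite[\S2]{HW}).

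\subsection{Examples of null twists}
Let $X$ denote the exterior of the branch set in $M/G$.

If $X$ is a connected sum, then sliding a summand along a loop is a twist about a torus. It lifts to a null twist when the loop lifts to a null-homotopic loop in $M$. The infinite families in \cite{Luc2} are built from such slides.

Null twists also matter when $X$ is irreducible. Let $G$ rotate the second factor of $S^1\times S^2$. The twist about an invariant sphere has order two in $\Mod(M)$, but it has infinite order in $\Gamma_G(M)$ because it changes the framings of the fixed circles. Next, take the double cover of $S^3$ branched over a connected sum of $k\geq3$ trefoils. The exterior contains a product $F\times S^1$, where $F$ is a sphere with $k+1$ holes. Its fundamental group is generated by a meridian and the longitudes of the summands, and these longitudes lift to null-homotopic loops. Hence every Dehn twist of $F$ comes from a null twist.

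The finite ambiguity in part (i) cannot be removed. A rotation of $S^3$ of order two commutes with an element of $\SO(4)$ that reverses its axis. This element lies in $\Ker(\P_G)$, whereas every null twist fixes the axis.

\subsection{Sharpness: dimensions four and higher}
Question \ref{q:normal} has a negative answer in each of the remaining dimensions.

\begin{mainTheorem}\label{thm:sphere}
Let $n\geq4$ and $d\geq3$, and let $G=\Z/d\Z$ act on $S^n\subseteq\R^{n-1}\times\R^2$ by rotating $\R^2$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Ker(\P_G)$ is not the normal closure in $\Gamma_G(S^n)$ of a finite set;
\item the kernel of $\pi_{n-4}(\Diff(S^n)^G)\to\pi_{n-4}(\Diff(S^n))$ is abelian of infinite rank.
\end{enumerate}
\end{mainTheorem}

Part (ii) gives, in every positive degree, kernel elements of the kind requested in \cite[Prob~1.2]{Luc2}. Theorem \ref{thm:sphere} is a short deduction from deep results of Hatcher--Wagoner \cite{HWag} and Budney--Gabai \cite{BG} on $S^1\times D^{n-1}$. Most of our work goes into Theorem \ref{thm:main}.

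\subsection{Application: symmetric automorphisms}
Let $\cQ_{k,d}$ be the map from the symmetric outer automorphism group of the free group $\la x_1,\ldots,x_k\ra$ to that of $(\Z/d\Z)^{*k}$. For $k\geq3$ and $d\geq2$, Lucas proved that its kernel is not finitely generated \cite{Luc2}. He found a finite normal generating set for $d=2$ \cite{Luc1} and asked about other $d$. The algebraic part of our proof gives the following.

\begin{mainTheorem}\label{thm:sym}
For $k,d\geq3$, the group $\Ker(\cQ_{k,d})$ is normally generated by the single automorphism which conjugates $x_1$ by $x_2^d$ and fixes the other generators.
\end{mainTheorem}

\subsection{Proof idea}
Following \cite{Luc1}, we study the action of mapping classes on the orbifold fundamental group $\Lambda$ of $M/G$, which is a quotient of $\pi_1(X)$. The task is to find all diffeomorphisms of $X$ that act trivially on this quotient.

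The main case is that of irreducible $X$. Here $\Mod(X)$ is described by the JSJ decomposition of $X$. However, $M$ may be reducible, the JSJ tori may compress in the orbifold, and whole pieces may have finite image in $\Lambda$. We show that the tree dual to the preimage of these tori in $\wt M$ is nevertheless minimal, and that a diffeomorphism acting trivially on $\Lambda$ has a lift which fixes the tree pointwise. This localizes the problem to the pieces. On a Seifert piece, the two-dimensional Birman--Hilden theorem reduces it to a problem about surface braid groups. What remains is an abelian group of twists, which we control through the centers of the vertex stabilizers.

For reducible $X$, we compare the Guirardel--Levitt outer spaces \cite{GL} of $\pi_1(X)$ and $\Lambda$. The idea of presenting one contractible complex as the quotient of another by the kernel is taken from Lucas's treatment of $\cQ_{k,2}$ \cite{Luc1}. Finally, twists about invariant spheres account for changes of framing along the branch set, by a theorem of McCullough \cite{McC06}.

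\subsection{Outline}
Section \ref{sec:prelim} fixes notation and collects facts about twists. Section \ref{sec:tori} studies the JSJ tori of $X$ inside the orbifold, and Section \ref{sec:irred} uses this to treat irreducible exteriors. Section \ref{sec:free} concerns free products and contains the proof of Theorem \ref{thm:sym}. Theorems \ref{thm:main} and \ref{thm:sphere} are proved in Sections \ref{sec:main} and \ref{sec:sphere}.

\section{Twists and the Orbifold Fundamental Group}\label{sec:prelim}

Until Section \ref{sec:sphere}, $M$ and $G$ are as in Theorem \ref{thm:main}. In this section we replace $\Ker(\P_G)$ by a commensurable group, and then describe null twists in the quotient.

\subsection{Preliminaries}
Let $R\subseteq M$ be the set of points with nontrivial stabilizer. It is a disjoint union of circles and graphs, the vertices being the points with noncyclic stabilizer. Choose an invariant closed regular neighborhood $U$ of $R$, made of balls about the vertices and tubes about the edges and circles. The \emph{exterior} of the orbifold $\cO=M/G$ is
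\[
X=(M\setminus\Int(U))/G.
\]
Each circle of $R/G$ contributes a torus to $\del X$. The other components of $R/G$ are trivalent graphs, and contribute surfaces of genus at least two.

Let $\Lambda=\pi_1(\cO)$ be the group of all lifts of elements of $G$ to the universal cover $\wt M$, and put $\Pi=\pi_1(X)$. An edge or circle $e$ of $R/G$ has a meridian $\mu_e\subseteq\del X$ and an isotropy order $m_e\geq2$. We have $\Lambda=\Pi/N$, where $N$ is the normal closure of the elements $\mu_e^{m_e}$, and $\mu_e$ has order exactly $m_e$ in $\Lambda$.

For a compact oriented $3$-manifold $Y$, the group $\Mod(Y)$ is taken relative to $\del Y$. We use geometrization freely, including these consequences. If $Y$ is closed, then the center $Z(\pi_1(Y))$ is finitely generated and $\Mod(Y)\to\Out(\pi_1(Y))$ has finite kernel (see \cite[\S2]{HW}). Also, a smooth finite group action on $S^3$ or $S^1\times S^2$ preserves a metric modeled on $S^3$ or $S^2\times\R$, respectively \cite{DL}.

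\subsection{Comparing kernels}
Lifts of equivariant diffeomorphisms to $\wt M$ normalize $\Lambda$, so we can define
\[
\cK=\Ker\big(\Gamma_G(M)\to\Out(\Lambda)\big).
\]

\begin{lemma}\label{lem:compare}
The group $\cK$ contains $\Null_G(M)$ and is commensurable with $\Ker(\P_G)$.
\end{lemma}
\begin{proof}
The circle action in Definition \ref{def:null} lifts to each component of the preimage of $S$ in $\wt M$. Twisting by these actions and their $\Lambda$-conjugates gives a lift of the null twist which commutes with $\Lambda$. This proves the first claim.

Put $\pi=\pi_1(M)$ and $\cK'=\Ker(\Gamma_G(M)\to\Out(\pi))$. Then $\Ker(\P_G)$ has finite index in $\cK'$. The image of $\cK$ in $\Out(\pi)$ lies in that of $G$, so $\cK\cap\cK'$ has finite index in $\cK$. An element of $\cK'$ has a lift $\wt f$ commuting with $\pi$, and $\gamma\mapsto\wt f\gamma\wt f^{-1}\gamma^{-1}$ descends from $\Lambda$ to a cocycle $G\to Z(\pi)$. This defines a homomorphism from $\cK'$ to the finite group $H^1(G;Z(\pi))$, whose kernel lies in $\cK$.
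\end{proof}

\subsection{Twists in the exterior}\label{subsec:twists}
Given a cooriented torus $T$ in a $3$-manifold and $a\in\pi_1(T)$, let $\tau_{T,a}$ be the twist defined by the circle action on $T$ with orbit class $a$. If $T$ is parallel to a boundary component, we call it a \emph{boundary twist}. For $T\subseteq X$, let $L_T$ and $\Lambda_T$ be the kernel and image of $\pi_1(T)\to\Lambda$. A \emph{null twist of $X$} is a twist about a sphere, or a twist $\tau_{T,a}$ with $a\in L_T$. It lifts to a null twist of $M$. Its conjugates in $\Mod(X)$ are again null twists, since $\Mod(X)$ preserves $N$.

Sliding a ball once around an embedded loop is a twist, in a longitudinal direction, about the boundary of a solid torus containing the ball and the loop. The same therefore holds for slides of a connected summand, or of one end of an $S^2\times I$ handle. In particular, a slide in $X$ along an element of $N$ is a null twist.

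We will need the following form, relative to the boundary, of a standard fact.

\begin{lemma}\label{lem:pi1kernel}
Let $Y$ be a compact connected oriented $3$-manifold whose boundary is nonempty and contains no spheres. The kernel of $\Mod(Y)\to\Out(\pi_1(Y))$ is generated by boundary twists and by twists about finitely many disjoint essential spheres. In particular, it is finitely generated and abelian.
\end{lemma}
\begin{proof}
Let $f$ represent an element of the kernel, and choose a lift $\wt f$ to the universal cover which commutes with $\pi_1(Y)$. On a component of $\del\wt Y$, covering $F\subseteq\del Y$, the map $\wt f$ agrees with a deck transformation $z$ centralizing the stabilizer $P\neq1$ of that component. Suppose $z\neq1$. Both $P$ and $z$ lie in the group of the irreducible summand containing $F$. The cover of this summand with group $\la P,z\ra$ has an aspherical compact core containing $F$ \cite{McCcore}. Its group has nontrivial center, so its Euler characteristic vanishes \cite{Got} and $F$ is a torus. Then $\la P,z\ra$ is abelian, the core is a solid torus or $T^2\times I$, and $z\in P$. After composing with boundary twists, we may thus assume that $\wt f$ fixes $\del\wt Y$ pointwise.

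Since $\wt f$ also moves points a bounded distance, it acts trivially on $H^1_c(\wt Y,\del\wt Y)\cong\pi_2(Y)$. Fix a system of pairwise nonparallel essential spheres cutting $Y$ into punctured irreducible pieces. Homotopic sphere systems are isotopic \cite{Lau}, so we may assume $f$ preserves the system. The dual tree in $\wt Y$ is minimal, and $\wt f$ fixes a nonempty invariant subtree, hence the whole tree. So we can arrange that $\wt f$ fixes all lifts of the spheres pointwise. Now $f$ acts trivially on the homotopy classes of all paths in a piece with endpoints on its boundary. By \cite[Thm~7.1]{Wal} for pieces meeting $\del Y$, and \cite[Prop~2.1]{HW} for the others, its restriction to the piece is a product of twists about the boundary spheres.
\end{proof}

\section{Tori in the Quotient Orbifold}\label{sec:tori}

Throughout this section, $X$ is irreducible, has nonempty boundary, and is neither a solid torus nor $T^2\times I$. Sections \ref{subsec:fixed} and \ref{subsec:compress} supply the tools. In Section \ref{subsec:tree} we prove a rigidity statement for the JSJ tree, and in Section \ref{subsec:vertex} we describe its vertex stabilizers.

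\subsection{Fixed sets and central elements}\label{subsec:fixed}

\begin{lemma}\label{lem:fixed}
Let $p$ be a prime.
\begin{enumerate}[label=(\roman*)]
\item If $C\leq\Lambda$ has order $p$ and $\Fix(C)\subseteq\wt M$ has a compact component, then $\Fix(C)$ is connected.
\item A dihedral subgroup $V\leq\Lambda$ of order $2p$ fixes at most two points of $\wt M$. (For $p=2$, this means the Klein four-group.)
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The underlying space of $\wt M/C$ is a simply connected $3$-manifold, so a compact branch curve bounds a compact $2$-chain. Linking number with this curve, modulo $p$, defines a homomorphism on the orbifold fundamental group $C$. It is nonzero on the meridian of this curve and zero on the meridian of any other branch curve. As every meridian generates $C$, there is no other branch curve.

(ii) By the equivariant sphere theorem (see \cite[Thm~3.1]{CT}), there is a $G$-invariant system of spheres cutting $M$ into punctured irreducible manifolds. Replace each sphere by two parallel copies, so that no element exchanges the sides of a sphere. Lift the system to $\wt M$. Each complementary piece becomes $S^3$ or a contractible manifold when capped off with balls.

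If $V$ preserves a piece, extend its action linearly over the caps. By Smith theory, the fixed set of $\Z/p\Z\triangleleft V$ in the capped piece is empty, a circle or a line. The noncyclic group $V$ cannot fix an arc, so it has at most two fixed points there. For the same reason, it fixes no point on a sphere of the system.

Suppose $V$ fixes three points of $\wt M$. It then fixes the subtree they span in the dual tree. Consider the piece at their median. Each of the three points either lies in this piece or lies beyond a $V$-invariant boundary sphere, and these spheres are distinct. Counting centers of caps, we find three fixed points in the capped piece, a contradiction.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $\cY=Y/G'$, where $Y$ is a compact connected oriented $3$-manifold with empty or toral boundary, and $G'$ is a finite orientation-preserving group acting freely on $\del Y$. Suppose $z\in Z(\pi_1(\cY))$ has infinite order. Then the exterior of $\cY$ has a circle action whose orbits represent a nonzero power of $z$. In particular, the exterior is Seifert fibered.
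\end{lemma}
\begin{proof}
Some power $z^k$ is central in $\pi_1(Y)$, so $Y$ is prime. Suppose $Y$ is irreducible. By the Seifert fiber space theorem \cite{CJ,Gab}, \cite[Ch.~VI]{Jac}, it has a Seifert fibration with regular fiber $h$ such that $z^k\in\la h\ra$. Then $h$ lies in the torsion-free abelian group $Z(\pi_1(Y))$. Since $\pi_1(\cY)$ centralizes $z^k$, it centralizes $h$. Meeks--Scott \cite[Thm~2.2]{MS} show that if a finite group action on an orientable irreducible Seifert manifold with infinite fundamental group preserves the fiber subgroup, then it preserves a Seifert fibration with that fiber subgroup. In our case the fibers are coherently oriented and $G'$ preserves their orientation. So they are the orbits of a circle action commuting with $G'$.

Otherwise $Y=S^1\times S^2$, and $\pi_1(\cY)$ acts isometrically on $S^2\times\R$. It commutes with $z$, so it lies in $\SO(3)\times\R$. If the rotational part of $z$ has finite order, a power of $z$ lies in the central factor $\R$. If not, $\pi_1(\cY)$ lies in a copy of $\SO(2)\times\R$. Either way, a one-parameter subgroup through a power of $z$ commutes with $\pi_1(\cY)$.

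In both cases we obtain a circle action on $\cY$, which we restrict to the complement of an invariant neighborhood of the singular set.
\end{proof}

\subsection{Compressing tori}\label{subsec:compress}
A \emph{football} is a sphere with two cone points of the same order. Since $\cO$ is covered by a manifold, every football in $\cO$ is $\pi_1$-injective.

Let $\cY\subseteq\cO$ be a compact connected $3$-dimensional suborbifold, bounded by footballs and by tori which are incompressible in $X$. If every boundary torus is $\pi_1$-injective on both sides, then $\pi_1(\cY)\to\Lambda$ is injective by van Kampen's theorem. Otherwise we apply the equivariant loop theorem \cite{MY} to the preimage in $M$ of $\cY$ or of its complement. It gives a compressing disk for a boundary torus with at most one cone point. The disk has exactly one cone point, because the torus is incompressible in $X$. Call it \emph{inner} if it lies in $\cY$, and \emph{outer} if it lies in the closure of the complement. Taking $\cY$ to be a collar, we see that for every incompressible torus $T\subseteq X$,
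\begin{equation}\label{eq:torsion}
\Lambda_T\cong\Z^2\quad\text{or}\quad\Lambda_T\text{ has nontrivial torsion.}
\end{equation}

Let $\widehat\cY$ be obtained by coning off the footballs in $\del\cY$. It has the same fundamental group as $\cY$. Its local groups inject under $\pi_1(\cY)\to G$, so it is a finite quotient of a manifold. Adding a neighborhood of an outer disk to $\cY$ replaces a boundary torus by a football. This does not change the image of $\pi_1(\cY)$ in $\Lambda$. It changes $\widehat\cY$ by attaching a solid torus with singular core, so it does not change the exterior of $\widehat\cY$ either.

\subsection{The JSJ tree}\label{subsec:tree}
The \emph{JSJ tori} of $X$ are a minimal family of disjoint incompressible tori cutting $X$ into Seifert fibered and atoroidal pieces. This family is unique up to isotopy \cite[Thm~1.9]{HatN}. Delete open collars of these tori and call the resulting pieces $X_v$. No piece is a solid torus or $T^2\times I$. By Thurston's theorem, the interior of a non-Seifert piece has a geometrically finite hyperbolic structure whose cusps correspond to the boundary tori. Let $\cO_v$ be the union of $X_v$ with the adjacent components of $U/G$.

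Let $\cT$ be the tree dual to the preimage of the JSJ tori in $\wt M$. The group $\Lambda$ acts on $\cT$. The edge stabilizers are conjugates of the groups $\Lambda_T$, and the vertex stabilizers are conjugates of the images $H_v$ of the maps $\pi_1(X_v)\to\Lambda$.

A diffeomorphism $f$ of $X$ fixing $\del X$ extends by the identity to $\cO$ and lifts to $\wt M$. If it acts on $\Lambda$ by an inner automorphism, then some lift $\wt f$ commutes with $\Lambda$. We call this a \emph{central lift}.

\begin{proposition}\label{prop:tree}
If $f$ preserves each JSJ torus and its sides, then every central lift of $f$ acts trivially on $\cT$.
\end{proposition}

The key point is the following lemma.

\begin{lemma}\label{lem:leaf}
The tree $\cT$ has no vertex of valence one.
\end{lemma}
\begin{proof}
Such a vertex gives a piece $\cY=\cO_v$ with a single boundary torus $T$ and with $H_v=\Lambda_T$. If $\Lambda_T\cong\Z^2$, then $\pi_1(\cY)$ injects into $\Lambda$ and so equals $\pi_1(T)$. Thus $\cY$ is a compact orientable manifold for which $H_1(\del\cY)\to H_1(\cY)$ is injective, contradicting duality. So $T$ has a compressing disk.

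Suppose the disk is inner. Cutting along it leaves $\cZ\subseteq\cY$, bounded by a football with cyclic group $C$. We have $\Lambda=\pi_1(\cZ)*_C\pi_1(\cO\setminus\cZ)$, with $\Lambda_T$ in the second factor. Since $\pi_1(\cZ)\leq H_v=\Lambda_T$, it follows that $\pi_1(\cZ)=C$. By geometrization, $\cZ$ is a ball with an unknotted singular arc. So $\cY$ is a solid torus with singular core and $X_v\cong T^2\times I$, a contradiction.

Suppose the disk is outer. Attaching it and coning off the football gives a closed orbifold with exterior $X_v$ and fundamental group $\Lambda_T$. This group is abelian of rank at most one, so it acts isometrically on the universal cover, which is $S^3$ or $S^2\times\R$. As $\pi_1(T)$ surjects onto it, the core of the new solid torus has connected preimage, and the group preserves the orientation of this preimage. The preimage is an axis of rotation, so the group lies in $\SO(2)\times\SO(2)$ or $\SO(2)\times\R$. Hence $X_v$ is a solid torus or $T^2\times I$, again a contradiction.
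\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Assume $\cT$ is not a point. It has no proper invariant subtree: the distance to such a subtree is bounded by cocompactness, and a farthest vertex would have valence one. The automorphism of $\cT$ induced by $\wt f$ inverts no edge and commutes with $\Lambda$. So its fixed subtree, or its axis if it has no fixed point, is all of $\cT$.

In the second case $\Lambda$ acts on a line by translations, and $\Lambda=\Lambda_T\rtimes\Z$. Now $\Lambda$ has torsion, which must lie in $\Lambda_T$. So $\Lambda_T$ has rank at most one and has finite automorphism group. Then $\Lambda$ has a central element of infinite order, and $X$ is Seifert fibered by Lemma \ref{lem:circle}. This contradicts the existence of a JSJ torus.
\end{proof}

\subsection{The vertex stabilizers}\label{subsec:vertex}

\begin{lemma}\label{lem:hypcenter}
If $X_v$ is not Seifert fibered, then every element of $Z(H_v)$ has finite order.
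\end{lemma}
\begin{proof}
If $X_v$ has a boundary component of genus at least two, then $H_v$ contains the stabilizer of a vertex of the singular set in $\wt M$. Every noncyclic finite subgroup of $\SO(3)$ contains a dihedral group $V$ as in Lemma \ref{lem:fixed}(ii). The center of $H_v$ preserves the finite nonempty set $\Fix(V)$, so it is finite.

Otherwise $X_v$ is hyperbolic of finite volume. Start with $\cO_v$ and attach outer disks as long as possible, obtaining $\cY$. The exterior of $\widehat\cY$ is $X_v$. An inner disk for $\cY$ would give an annulus in $X_v$ joining essential curves on two different boundary tori, which is impossible. Hence $\pi_1(\widehat\cY)=H_v$, and the claim follows from Lemma \ref{lem:circle}.
\end{proof}

Now let $X_v$ be Seifert fibered. If it is the twisted $I$-bundle over the Klein bottle, use its fibration over the disk. Let $h_v$ be the regular fiber, let $\bar h_v$ be its image in $H_v$, and put
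\[
Q_v=H_v/\la\bar h_v\ra.
\]
Let $F_v$ be the punctured surface, possibly nonorientable, obtained by deleting the boundary and cone points of the base. Give each puncture $p$ a \emph{weight} $m_p\in\{1,2,\ldots,\infty\}$. For an exceptional fiber the weight is its multiplicity, and for a boundary torus $T$ it is $[\Lambda_T:\la\bar h_v\ra]$. Call a puncture \emph{removable} if its weight is one, and let $E_v$ be $F_v$ with these punctures filled in.

\begin{lemma}\label{lem:seifert}
Let $X_v$ be a Seifert piece.
\begin{enumerate}[label=(\roman*)]
\item $Q_v$ is the quotient of $\pi_1(F_v)$ by the $m_p$-th powers of the loops around the punctures $p$ of finite weight.
\item If a torus $T\subseteq\del X_v$ gives a removable puncture, then $\bar h_v$ has finite order. If moreover $Q_v$ is infinite, then $T$ is parallel to a JSJ torus.
\item If $Q_v$ is infinite with nontrivial center, then $E_v$ is an open annulus, an open M\"obius band, a torus or a Klein bottle, $Q_v=\pi_1(E_v)$, and there is a removable puncture.
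\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\wt X_v\subseteq\wt M$ be a component of the preimage of $X_v$. Any loop in $\wt X_v$ bounds a singular disk in $\wt M$. Making the disk transverse to $\del\wt X_v$ expresses the loop as a product of conjugates of loops in $\del\wt X_v$. So the kernel of $\pi_1(X_v)\to H_v$ is normally generated by the groups $L_T$ with $T\subseteq\del X_v$. Now divide by $h_v$.

(ii) The group $\Lambda_T=\la\bar h_v\ra$ is cyclic, hence finite by \eqref{eq:torsion}. Suppose $T\subseteq\del X$. The singular circle enclosed by $T$ then lifts to a circle in $\wt M$, which is fixed by a subgroup $C\leq\la\bar h_v\ra$ of prime order. By Lemma \ref{lem:fixed}(i), this circle is all of $\Fix(C)$. Since $C$ is normal in $H_v$, the group $H_v$ preserves a compact set and is finite.

(iii) By (i), $Q_v$ is the group of a $2$-orbifold without reflectors, with cone points at the punctures of $E_v$ of finite weight. Such an infinite group is centerless if the orbifold is hyperbolic, or is Euclidean with a cone point. This leaves the four surfaces listed. If there were no removable puncture, $X_v$ would be a circle bundle over an annulus or M\"obius band, and we have excluded both.
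\end{proof}

\section{Irreducible Exteriors}\label{sec:irred}

Let $\cA(X)\leq\Out(\Pi)$ be the image of $\Mod(X)$, and let $K(X)$ be the kernel of $\cA(X)\to\Out(\Lambda)$. Fix a ball in $\Int(X)$ containing the base point. Let $A\leq\Aut(\Pi)$ be induced by the diffeomorphisms fixing this ball and $\del X$. Sliding the ball shows that $A$ contains $\Inn(\Pi)$, and $A/\Inn(\Pi)=\cA(X)$. This section proves the following.

\begin{proposition}\label{prop:irred}
Suppose $X$ is irreducible and $\del X\neq\varnothing$.
\begin{enumerate}[label=(\roman*)]
\item There are finitely many null twists of $X$ whose normal closure in $\cA(X)$ has finite index in $K(X)$.
\item There are finitely many null twists of $X$, supported off the ball, whose normal closure in $A$ has finite index in $\Ker(A\to\Aut(\Lambda))$ and contains all conjugations by elements of $N$.
\end{enumerate}
\end{proposition}

If $X$ is a solid torus or $T^2\times I$, then $A$ is trivial. So we work under the assumptions of Section \ref{sec:tori}. We first split a finite index subgroup of $\Mod(X)$ into a surface part and an abelian part, and then treat the two parts in turn.

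\subsection{The mapping class group of the exterior}
Let $X_v$ be a non-Seifert piece. The diffeomorphisms of $X_v$ which fix all boundary components of genus at least two pointwise have finite image in $\Out(\pi_1(X_v))$. If there are no such components, this is Mostow--Prasad rigidity. Otherwise a lift acts conformally on the domain of discontinuity, and can be chosen to fix one component of that domain pointwise. By Marden's isomorphism theorem \cite[Thm~8.1]{Mar}, a conformal map of this domain which induces an automorphism of the geometrically finite group is M\"obius. It is therefore the identity, and so is the automorphism.

A Seifert piece has at most two fibrations up to isotopy, and the fiber slopes on the two sides of a JSJ torus differ. It follows from these remarks that the diffeomorphisms of $X$ which fix $\del X$ and preserve the union of the JSJ tori act on the homology of this union through a finite group. So a finite index subgroup of $\Mod(X)$ comes from $\prod_v\Mod(X_v)$. Put $\cD_v=\Mod(X_v)$ for a Seifert piece. For any other piece let $\cD_v$ be the group of boundary twists, which has finite index in $\Mod(X_v)$ by Lemma \ref{lem:pi1kernel}. Then
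\[
\cD=\prod_v\cD_v\longrightarrow\cA(X)
\]
has finite index image. Let $\cK_\cD\leq\cD$ be the preimage of $K(X)$.

For Seifert pieces we use the following standard description (see \cite[\S25]{Joh} and \cite{HM97}). Every element of $\Mod(X_v)$ has a fiber-preserving representative, and passing to the base defines a homomorphism $\beta_v$ to the mapping class group of the punctured surface $F_v$. The image of $\beta_v$ has finite index. Its kernel is finitely generated abelian, with a finite index subgroup generated by boundary twists and \emph{vertical twists} $\tau_{T,h_v}$, where $T$ is a torus made of regular fibers. Let $\beta=(\beta_v)$ be the resulting homomorphism on $\cD$. Its kernel is finitely generated abelian.

\subsection{The surface part}

\begin{lemma}\label{lem:surface}
There are finitely many null twists in $\cD$ whose normal closure maps onto a finite index subgroup of $\beta(\cK_\cD)$.
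\end{lemma}
\begin{proof}
Fix a Seifert piece with $s\geq0$ removable punctures. Let $\Conf_s(E_v)$ be the ordered configuration space, and consider the Birman exact sequence
\[
\pi_1(\Conf_s(E_v))\xrightarrow{\Push}\PMod(F_v)\longrightarrow\PMod(E_v)\longrightarrow1,
\]
where $\PMod$ denotes the mapping classes fixing each puncture. Let $\rho:\pi_1(\Conf_s(E_v))\to Q_v^s$ record the loops traced by the $s$ points, and put $B_v=\Push(\Ker(\rho))$. Null twists lie in $\cK_\cD$. So it suffices to show, for each $v$, that $B_v$ is generated by the images of finitely many conjugacy classes of null twists in $\cD_v$, and that $B_v$ contains a finite index subgroup of $\beta_v(\cK_\cD)$. In the first claim we allow these conjugacy classes to generate a larger group.

\medskip
\textbf{Step 1: Generating $B_v$.}
The diagonals in $E_v^s$ are connected of codimension two. By general position and Lemma \ref{lem:seifert}(i), $\Ker(\rho)$ is normally generated by finitely many braids, in each of which a removable puncture circles another puncture $p$ exactly $m_p<\infty$ times. Such a braid pushes to the $\pm m_p$-th power of the Dehn twist about a curve $c$ bounding a disk that contains just these two punctures. Its conjugates by pushes have the same form. As $\beta_v$ has finite index image, they lie in finitely many classes under conjugation by that image.

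For any such $c$ we have $c^{m_p}=1$ in $Q_v$. Let $T$ be the torus over $c$, and choose $a\in\pi_1(T)$ projecting to $c$. Then $m_pa-jh_v\in L_T$ for some $j\in\Z$. The corresponding null twist maps to the required power of the Dehn twist.

\medskip
\textbf{Step 2: Reducing to braids.}
Let $f$ represent an element of $\cK_\cD$ and preserve the fibers of $X_v$. By Proposition \ref{prop:tree}, a central lift $\wt f$ preserves $\wt X_v$. Hence $f$ acts on $H_v$, and so on $Q_v$, by an inner automorphism.

The map $\PMod(E_v)\to\Out(Q_v)$ has finite kernel. Indeed, all punctures of $E_v$ have weight at least two. If the associated orbifold is hyperbolic, this is the two-dimensional Birman--Hilden theorem \cite{BH,MH,Zie}. If it is a torus or a sphere with four cone points of order two, this follows from the action on the translation lattice. In every other case $E_v$ is a sphere with at most three punctures, a projective plane with at most two punctures, or a Klein bottle, and $\PMod(E_v)$ is finite.

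After passing to a finite index subgroup of $\cK_\cD$, we may therefore assume that $\beta_v(f)=\Push(b)$ for a braid $b$. If $Q_v$ is finite, then $B_v$ has finite index in the image of $\Push$, and we are done.

\medskip
\textbf{Step 3: The case of infinite $Q_v$.}
Let $\wt E\to E_v$ be the regular cover with group $Q_v$. Its part over $F_v$ is the space of regular fibers in the interior of $\wt X_v$. So $\wt f$ induces a homeomorphism $\phi$ of $\wt E$ commuting with $Q_v$. By Lemma \ref{lem:seifert}(ii), the points of $\wt E$ over removable punctures correspond to edges of $\cT$. By Proposition \ref{prop:tree}, $\phi$ fixes all of these points.

Now lift the isotopy of $E_v$ which traces out $b$, starting at the identity. The lifted isotopy commutes with $Q_v$, so it ends at $\zeta\phi$ for some $\zeta\in Z(Q_v)$. It moves every point over a removable puncture by $\zeta$, and hence $\rho(b)=(\zeta,\ldots,\zeta)$. If $Z(Q_v)$ is trivial, then $\beta_v(f)\in B_v$. If not, $E_v$ is one of the surfaces in Lemma \ref{lem:seifert}(iii). On each of them, the orbit classes of circle actions form a subgroup of index at most two in $Z(Q_v)$, and the braid traced by a circle action lies in $\Ker(\Push)$. So $\beta_v(f)$ lies in a fixed group containing $B_v$ with index at most two.
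\end{proof}

\subsection{The abelian part}

\begin{lemma}\label{lem:abelian}
Every $f\in\cK_\cD\cap\Ker(\beta)$ has a positive power which agrees in $\Out(\Pi)$ with a product of null twists.
\end{lemma}
\begin{proof}
We repeatedly replace $f$ by a power and discard null twists. To begin, we may assume $f$ is a product of vertical twists and boundary twists of the pieces. All of these commute.

\medskip
\textbf{Step 1: Removing the vertical twists.}
If $\bar h_v$ has finite order, then a power of each vertical twist in $X_v$ is null, and we discard it. Suppose $\bar h_v$ has infinite order. By Lemma \ref{lem:seifert}(ii) and (iii), $Z(Q_v)$ is finite. With a base point off the supports of the twists, $f$ induces an automorphism $\alpha$ of $\pi_1(X_v)$ which is the identity modulo $\la h_v\ra$. By Proposition \ref{prop:tree}, it acts on $H_v$ as conjugation by some $z\in H_v$. The image of $z$ in $Q_v$ is central, so after passing to a power we have $z=\bar h_v^{\,j}$.

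Now $\alpha$ and conjugation by $h_v^j$ agree both modulo $\la h_v\ra$ and in $H_v$. Since $\la h_v\ra$ injects into $H_v$, they are equal. By Lemma \ref{lem:pi1kernel}, $f|_{X_v}$ is a product of boundary twists. Twists about components of $\del X$ are trivial in $\Out(\Pi)$, so we are left with
\[
f=\prod_T\tau_{T,a_T},
\]
where $T$ runs over the JSJ tori. Represent $f$ by a diffeomorphism supported in their collars.

\medskip
\textbf{Step 2: The twists about JSJ tori.}
Choose a central lift $\wt f$. On the piece of $\wt M$ belonging to a vertex $\tilde v$ of $\cT$, it agrees with an element $z_{\tilde v}\in\Lambda$. We have $z_{\gamma\tilde v}=\gamma z_{\tilde v}\gamma^{-1}$ for $\gamma\in\Lambda$. By Proposition \ref{prop:tree}, $z_{\tilde v}$ fixes $\tilde v$ and all incident edges. In particular it is central in $\Stab(\tilde v)$, which we identify with $H_v$. For an edge from $\tilde v$ to $\tilde w$ over $T$, the definition of the twist gives
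\begin{equation}\label{eq:edge}
\bar a_T=z_{\tilde w}z_{\tilde v}^{-1}
\end{equation}
in the stabilizer of that edge, with a suitable sign convention for $a_T$.

Suppose $z_{\tilde v}$ has infinite order. By Lemma \ref{lem:hypcenter}, $X_v$ is Seifert fibered. Moreover $Z(Q_v)$ is finite: otherwise Lemma \ref{lem:seifert} gives an incident edge with finite stabilizer, which $z_{\tilde v}$ fixes. So a power of $z_{\tilde v}$ is a power of $\bar h_v$. As this element is central of infinite order, no element of $\pi_1(X_v)$ inverts $h_v$, and the fibration of $X_v$ comes from a circle action.

After passing to a power, we thus have $z_{\tilde v}=\bar h_v^{\,j_v}$ for the pieces just considered, and $z_{\tilde v}=1$ for the rest. Let $u_v$ denote $j_vh_v$ in the first case and $0$ in the second. By \eqref{eq:edge}, the class $a_T-u_w+u_v$ lies in $L_T$. Hence, up to null twists, $f$ is the product over $v$ of the simultaneous twists by $u_v$ about the JSJ tori bounding $X_v$, all cooriented into $X_v$. Each such simultaneous twist is undone by rotating $X_v$, so it is trivial in $\Out(\Pi)$.
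\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition \ref{prop:irred}]
The abelian group $\cK_\cD\cap\Ker(\beta)$ is finitely generated. Apply Lemma \ref{lem:abelian} to a finite generating set, and add the null twists that appear to those of Lemma \ref{lem:surface}. Their normal closure in $\cA(X)$ lies in $K(X)$ and contains a finite index subgroup of the image of $\cK_\cD$. This proves (i).

For (ii), move these twists off the ball and add the slides of the ball along the loops $\mu_e^{m_e}$. Let $J$ be the normal closure in $A$ of all of them. Then $J$ acts trivially on $\Lambda$, contains all conjugations by $N$, and has finite index image in $K(X)$. It remains to consider the inner automorphisms of $\Pi$ which act trivially on $\Lambda$. Modulo conjugations by $N$, these form the cokernel of $Z(\Pi)\to Z(\Lambda)$. This cokernel is a torsion group by Lemma \ref{lem:circle}, since the orbit of a circle action is central. It is finitely generated because $Z(\pi_1(M))$ is. So it is finite.
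\end{proof}

\section{Automorphisms of Free Products}\label{sec:free}

This section is purely algebraic. We state the result needed for reducible exteriors, recall the spine of outer space, and then prove the result and Theorem \ref{thm:sym}.

\subsection{The statement}
Let $\Pi=\Pi_1*\cdots*\Pi_k*F_r$ be finitely generated, where $F_r$ is free on $t_1,\ldots,t_r$, $k\geq1$ and $k+r\geq2$. Choose proper normal subgroups $N_i\triangleleft\Pi_i$, with normal closure $N$ in $\Pi$, and put
\[
\Lambda_i=\Pi_i/N_i,\qquad\Lambda=\Pi/N=\Lambda_1*\cdots*\Lambda_k*F_r.
\]
Choose groups $\Inn(\Pi_i)\leq A_i\leq\Aut(\Pi_i)$ preserving $N_i$. Let $K_i$ and $\bar A_i$ be the kernel and image of $A_i\to\Aut(\Lambda_i)$, and let $I_i\triangleleft K_i$ consist of the conjugations by $N_i$.

Let $\cA\leq\Out(\Pi)$ consist of the classes which, for each $i$, have a representative restricting to an element of $A_i$. Define $\bar\cA\leq\Out(\Lambda)$ in the same way from the $\bar A_i$, and let $K$ be the kernel of the natural map $\theta:\cA\to\bar\cA$.

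An element of $A_i$ extends by the identity to a \emph{factor automorphism} of $\Pi$. If $x$ lies in one of the factors $\Pi_i$ or $\la t_j\ra$, an \emph{elementary automorphism with multiplier $x$} changes exactly one other factor: it conjugates some $\Pi_l$ by $x$, or multiplies some $t_l$ by $x$ on the left or right.

\begin{proposition}\label{prop:free}
Let $I_i\leq J_i\leq K_i$ be subgroups. Let $W$ be the normal closure in $\cA$ of the factor automorphisms from the $J_i$ and the elementary automorphisms with multipliers in the $N_i$. Then $W\leq K$ and $[K:W]\leq\prod_i[K_i:J_i]$.
\end{proposition}

\subsection{The spine of outer space}
Let $\cS$ be the set of equivariant isomorphism classes of minimal $\Pi$-trees with trivial edge stabilizers, in which the nontrivial vertex stabilizers are exactly the conjugates of the $\Pi_i$ and all other vertices have valence at least three. Order $\cS$ by collapse. The quotient of $T\in\cS$ is a finite graph of rank $r$ with $k$ labeled vertices, whose valences we call $d_1,\ldots,d_k$. A maximal subtree of this graph, together with choices of lifts to $T$, gives a free product decomposition of $\Pi$, which we call \emph{adapted} to $T$. It is the image of the original decomposition under an automorphism acting by a conjugation on each $\Pi_i$.

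We use the following facts from \cite[\S\S4--5]{GL}. They do not require the factors to be freely indecomposable, and the last two come directly from Bass--Serre theory.
\begin{enumerate}[label=(S\arabic*)]
\item The geometric realization of $\cS$ is contractible.
\item The $\cA$-orbits in $\cS$ correspond to the isomorphism types of connected graphs of rank $r$ with $k$ labeled vertices, whose other vertices have valence at least three. The collapses of $T$ correspond bijectively to the forests in its quotient graph which do not join two labeled vertices.
\item The stabilizer of $T$ in $\cA$ surjects onto the automorphism group of the labeled graph, with kernel $\prod_i(\Pi_i^{d_i-1}\rtimes A_i)$. In an adapted decomposition, $A_i$ acts by factor automorphisms. Each copy of $\Pi_i$ acts by twists around a half-edge at the $i$th labeled vertex, and the twist by $x$ is a product of elementary automorphisms with multipliers $x^{\pm1}$.
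\end{enumerate}

The group $\cA$ is generated by factor automorphisms, elementary automorphisms and $\Aut(F_r)$. These are the generators of Fouxe-Rabinovitch \cite{FR}. For arbitrary factors, the statement follows from the connectivity of $\cS$. Indeed, comparable trees share an adapted decomposition, and two decompositions adapted to one tree differ by changes of lifts, of maximal subtree, and of ordering and orientation of edges. Each change is a product of the listed generators. In particular, $\theta$ is surjective.

\subsection{Comparing the spines}

\begin{proof}[Proof of Proposition \ref{prop:free}]
It is clear that $W\leq K$. Let $\bar\cS$ be the analogous poset for $\Lambda$. Since $N$ is generated by elements that fix vertices, $q(T)=N\backslash T$ is a tree for each $T\in\cS$, with the same labeled quotient graph as $T$. The map $q:\cS\to\bar\cS$ is $\theta$-equivariant. By (S2), it is surjective, induces a bijection on orbits, and maps the collapses of $T$ bijectively to those of $q(T)$. By (S3), $\theta$ maps $\Stab(T)$ onto $\Stab(q(T))$. It follows that $K$ acts transitively on each fiber of $q$, with stabilizers
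\begin{equation}\label{eq:stab}
K_T=\prod_i\big(N_i^{d_i-1}\rtimes K_i\big).
\end{equation}

Next we define a homomorphism $\epsilon:K\to\prod_iK_i/I_i$. As $\Lambda$ is centerless, an element of $K$ has a representative $\phi$ acting trivially on $\Lambda$, unique up to conjugation by $N$. Write $\phi(x)=w\alpha_i(x)w^{-1}$ for $x\in\Pi_i$, with $\alpha_i\in A_i$. The image of $w$ normalizes $\Lambda_i$, so it lies in $\Lambda_i$, and we may choose $w\in N$. Then $\alpha_i\in K_i$, and it is well defined modulo $I_i$ because $N\cap\Pi_i=N_i$. Set $\epsilon(\phi)=(\alpha_i)_i$.

The same $\alpha_i$ results if we use a conjugate $g\Pi_ig^{-1}$, identified with $\Pi_i$ by conjugation, because $\phi(g)wg^{-1}\in N$. So $\epsilon$ may be computed in any adapted decomposition, and on \eqref{eq:stab} it is the evident projection. In particular it is onto on each $K_T$. Hence $K'=\epsilon^{-1}(\prod_iJ_i/I_i)$ has index $\prod_i[K_i:J_i]$ in $K$ and is still transitive on each fiber of $q$. Its stabilizers $\prod_i(N_i^{d_i-1}\rtimes J_i)$ lie in $W$ by (S3).

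Let $W'\triangleleft K'$ be generated by these stabilizers. For each $\bar T\in\bar\cS$, the group $K'/W'$ acts freely and transitively on $W'\backslash q^{-1}(\bar T)$. Collapses give equivariant maps between these sets, which are therefore bijections. So the sets are the fibers of a covering space of the realization of $\bar\cS$. This cover is connected because $\cS$ is, and its base is simply connected by (S1). Thus $K'=W'\leq W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Take $r=0$, $\Pi_i=\la x_i\ra$, $N_i=\la x_i^d\ra$ and $A_i=\{\pm1\}$. An element of $\Ker(\cQ_{k,d})$ preserves the conjugacy class of each factor, so $\Ker(\cQ_{k,d})=K$. Since $d\geq3$, each $K_i$ is trivial. By Proposition \ref{prop:free}, $K$ is normally generated by the automorphisms conjugating one $x_j$ by another $x_i^d$. Permutations of the basis conjugate these to one another.
\end{proof}

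\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first extend Proposition \ref{prop:irred}(i) to all exteriors. We then compare $\Mod(X)$ with $\Gamma_G(M)$ and finish the proof. In the first two subsections, we assume the action is not free, so that $\del X\neq\varnothing$.

\subsection{Reducible exteriors}

\begin{proposition}\label{prop:exterior}
There are finitely many null twists of $X$ whose normal closure in $\cA(X)$ has finite index in $K(X)$.
\end{proposition}
\begin{proof}
Write $X=X_1\#\cdots\#X_k\#(S^1\times S^2)^{\#r}$, with each $X_i\neq S^3$ irreducible. Here $k\geq1$, and by Proposition \ref{prop:irred} we may assume $k+r\geq2$. Put $\Pi_i=\pi_1(X_i)$, and let $N_i$ be normally generated by those $\mu_e^{m_e}$ with $\mu_e\subseteq\del X_i$. Each $\Lambda_i$ is nontrivial: either it contains a meridian, or $X_i$ is closed and the Poincar\'e conjecture applies. Let $A_i$ be induced by the diffeomorphisms of $X_i$ fixing $\del X_i$ and the ball used for the connected sum. We are now in the setting of Section \ref{sec:free}.

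The generators of $\cA$ are realized by diffeomorphisms of the summands, slides, and permutations and reversals of handles. So $\cA\leq\cA(X)$. Conversely, any diffeomorphism of $X$ can be changed by slides and an isotopy in the interior so as to permute the punctured summands $X_i$ \cite{McCred}. For an element of $K(X)$ the permutation is trivial, since the $\Lambda_i$ are pairwise nonconjugate. Hence $K(X)=K$.

If $X_i$ is closed, then $K_i$ is trivial and we take $J_i=1$. Otherwise $X_i$ is itself the exterior of an action, with orbifold group $\Lambda_i$. To obtain it, cap off a component of the preimage in $M$ of the punctured $X_i$, and let its stabilizer act. Let $J_i$ be the normal closure given by Proposition \ref{prop:irred}(ii). By Proposition \ref{prop:free}, $W$ has finite index in $K$.

The groups $J_i$ contribute finitely many normal generators to $W$, all null twists. Since $A_i$ contains $\Inn(\Pi_i)$, the elementary automorphisms with multipliers in $N_i$ are normally generated by the finitely many with multipliers $\mu_e^{m_e}$. These are induced by slides, which are null twists by Section \ref{subsec:twists}.
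\end{proof}

\subsection{Framings of the singular set}
Let $\LMod(X)\leq\Mod(X)$ consist of the classes with a lift to $M\setminus\Int(U)$ fixing the boundary pointwise. It has finite index, because only finitely many isomorphism classes of principal $G$-bundles over $X$ extend a given one over $\del X$. Such a lift is unique, so it commutes with $G$. Extending by the identity gives
\[
\lambda:\LMod(X)\to\Gamma_G(M).
\]
Let $\Gamma'\leq\Gamma_G(M)$ be the finite index normal subgroup preserving each edge and circle of $R$ together with its orientation. It contains $\Null_G(M)$.

\begin{lemma}\label{lem:framing}
There is a homomorphism $w$ from $\Gamma'$ to a finitely generated free abelian group, whose kernel is the image of $\lambda$. Moreover, the images of finitely many null twists about spheres generate a finite index subgroup of $w(\Gamma')$.
\end{lemma}
\begin{proof}
Let $f$ represent an element of $\Gamma'$. At a vertex of $R$, its derivative commutes with a noncyclic rotation group and preserves each half-axis. It is therefore positive definite and symmetric with respect to an invariant metric, and a linear path joins it equivariantly to the identity. By equivariant tubular neighborhoods and isotopy extension \cite[Ch.~VI]{Bre}, we may deform $f$ to be the identity on the vertex balls, then on $R$, and finally to rotate each normal disk of each tube. On the tubes over an edge or circle $e$ of $R/G$, it is now given by a map $e\to\SO(2)$ which is trivial near any endpoints. Let $w_e$ be the degree of this map.

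The diffeomorphism induced on $\del X$ is the product of the $m_ew_e$-th powers of the Dehn twists about the $\mu_e$. These curves are disjoint, essential and pairwise nonisotopic. So the integers $w_e$ are determined by the action of $f$ on the fundamental groups of the ends of $(M\setminus R)/G$. Thus $w=(w_e)$ is a well-defined homomorphism. If $w(f)=0$, we can deform $f$ further to be the identity on $U$, so its class lies in the image of $\lambda$. The converse is clear.

We now use a theorem of McCullough \cite[Thm~2]{McC06}. Suppose a homeomorphism of a compact orientable $3$-manifold restricts on the boundary to a product of powers of twists about disjoint, pairwise nonisotopic curves. Then this restriction is isotopic to that of a product of twists about disjoint disks and annuli, whose boundary circles are isotopic to those curves. In our case no disk occurs, since meridians are nontrivial in $\Lambda$. Each annulus caps off to a football in $\cO$, of order $m$ say. Its preimage in $M$ is an orbit of spheres with cyclic stabilizers. The null twist by one full rotation of these spheres induces the $m$th power of the annulus twist on $X$. So $|G|\cdot w(f)$ is a sum of images of null twists about spheres. Apply this to finitely many generators of $w(\Gamma')$.
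\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\Gamma_G(M)$ is finitely presented, and that the normal closure of some finite set of null twists has finite index in $\cK$.

If the action is free, then $\Gamma_G(M)\to\Mod(M/G)$ has finite kernel and finite index image. The group $\Mod(M/G)$ is finitely presented \cite{HM90}, and $\cK$ is finite because $\Lambda=\pi_1(M/G)$. Both claims follow. So assume the action is not free.

The group $\Mod(X)$ is finitely presented, since $B\Diff_\del(X)$ has the homotopy type of a finite complex \cite{BBS}. An equivariant isotopy descends to $(M\setminus R)/G$, so $\Ker(\lambda)$ acts trivially in $\Out(\Pi)$. By Lemma \ref{lem:pi1kernel}, $\Ker(\lambda)$ is finitely generated. Hence the image of $\lambda$ is finitely presented, and by Lemma \ref{lem:framing} so is $\Gamma_G(M)$.

Let $\cK_X$ be the kernel of $\Mod(X)\to\Out(\Lambda)$. Let $W_X$ be the normal closure in $\Mod(X)$ of the twists from Proposition \ref{prop:exterior} and the sphere twists from Lemma \ref{lem:pi1kernel}. Together with the finitely generated abelian group of boundary twists, $W_X$ generates a finite index subgroup of $\cK_X$. Each boundary twist has a power in $\Ker(\lambda)$: a suitable power lifts to twists about the boundaries of solid tori in $U$, and these are undone by rotating the solid tori equivariantly. Also $W_X\leq\LMod(X)$, and $W_X$ is generated by finitely many $\LMod(X)$-conjugacy classes of null twists. Therefore $\lambda(W_X)$ lies in the normal closure of finitely many null twists, and it has finite index in
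\[
\lambda(\cK_X\cap\LMod(X))=\cK\cap\Ker(w).
\]
Add the twists from Lemma \ref{lem:framing}. The resulting normal closure has finite index in $\cK\cap\Gamma'$, and hence in $\cK$. This proves both claims.

By Lemma \ref{lem:compare}, $\Null_G(M)$ lies between this normal closure and $\cK$, and (i) follows. Adding finitely many more null twists gives (ii). So $\Gamma_G(M)/\Null_G(M)$ is finitely presented. By (i), this group and $\Mod_G(M)$ are quotients of a common group by finite normal subgroups, so $\Mod_G(M)$ is finitely presented too. Finally, a surjection from a finitely generated group to a finitely presented group has finitely normally generated kernel. This gives (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:sphere}}\label{sec:sphere}

Let $G$ act on $S^n$ as in Theorem \ref{thm:sphere}. We relate equivariant diffeomorphisms of $S^n$ to diffeomorphisms of $V=S^1\times D^{n-1}$, and then apply known results about $V$. We write $\Diff_\del$ for diffeomorphisms that are the identity near the boundary.

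\subsection{Reduction to the solid torus}
Let $D\cong D^{n-2}\times D^2$ be an invariant disk about a fixed point. Deleting a tube about $D^{n-2}\times\{0\}$ and dividing by $G$ gives $V$. Each element of $\Diff_\del(V)$ has a unique lift fixing the boundary, so we obtain maps
\[
\lambda_j:\pi_j(\Diff_\del(V))\to\pi_j(\Diff_\del(D)^G)\to\pi_j(\Diff(S^n)^G).
\]
The first two groups are abelian even when $j=0$, since supports can be made disjoint by shrinking along $D^{n-2}$.

\begin{lemma}\label{lem:rotation}
The group $\Gamma_G(S^n)$ is abelian. The kernel of $\lambda_j$ is the image of a composition
\[
\pi_{j+1}(\Diff_\del(D^{n-2}))\to\pi_j(\Diff_\del(D^{n-1}))\xrightarrow{\ \id_{S^1}\times(-)\ }\pi_j(\Diff_\del(V)).
\]
\end{lemma}
\begin{proof}
Restrict equivariant diffeomorphisms to the disk complementary to $D$. Up to homotopy, this is a fibration with fiber $\Diff_\del(D)^G$ over the space of positive equivariant orthonormal frames at fixed points. Since $d\geq3$, the connected subgroup $\SO(n-1)\times\SO(2)$ acts simply transitively on these frames and gives a section. So $\Diff_\del(D)^G\to\Diff(S^n)^G$ is injective on all homotopy groups and bijective on $\pi_0$.

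Next consider the restriction fibration $\Diff_\del(D)^G\to\Diff_\del(D^{n-2})$. On its fiber, the normal derivative takes values in a space homotopy equivalent to $\Omega^{n-2}\SO(2)$, which is contractible for $n\geq4$. So the fiber is homotopy equivalent to $\Diff_\del(V)$. Choose a cutoff function $\chi$ on $[0,1]$ which equals $1$ near $0$ and equals $0$ near $1$. A based loop $\phi_t$ in the base lifts to the path $(x,z)\mapsto(\phi_{t\chi(|z|)}(x),z)$. The endpoint of this path descends to $\id_{S^1}$ times a diffeomorphism of $D^{n-2}\times I$. The same formula works in families and computes the connecting map.
\end{proof}

The next lemma is due to Hatcher--Wagoner. It is usually quoted for $n\geq6$, so we recall the argument, which uses only the realization half of their theorem.

\begin{lemma}\label{lem:HW}
For $n\geq5$, the group $\pi_0(\Diff_\del(V))$ is not finitely generated.
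\end{lemma}
\begin{proof}
Let $\mathcal C(V)$ be the space of pseudo-isotopies of $V$. Since $V$ is aspherical and $\mathrm{Wh}_2(\Z)=0$, the second Hatcher--Wagoner obstruction is a natural homomorphism
\[
\Theta:\pi_0(\mathcal C(V))\to\mathbb F_2[t^{\pm1}]/\mathbb F_2.
\]
It is surjective for $n\geq5$, and turning a pseudo-isotopy upside down changes it by $t\mapsto t^{-1}$ (see \cite[Part~II]{HWag}, \cite{Igu}, and the account in \cite{Sin}). Consider the exact sequence
\[
\pi_0(\Diff_\del(V\times I))\to\pi_0(\mathcal C(V))\to\pi_0(\Diff_\del(V)).
\]
On the first group, turning upside down is conjugation by the reflection of $I$. This agrees with conjugation by a reflection of $D^{n-1}$, since the two reflections of $D^{n-1}\times I$ differ by a rotation. The latter conjugation preserves $\Theta$ by naturality. So $\Theta$ sends the first group into the Laurent polynomials invariant under $t\mapsto t^{-1}$. These have infinite codimension. Hence a subgroup of the abelian group $\pi_0(\Diff_\del(V))$ surjects onto an infinite-dimensional $\mathbb F_2$-vector space.
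\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We start with (ii). Put $j=n-4$ and let $u:\pi_j(\Diff_\del(V))\to\pi_j(\Homeo_\del(V))$ be the natural map. Budney--Gabai \cite[Thm~1.1 and \S\S3--4]{BG} construct infinitely many smooth classes whose images under $u$ are linearly independent. By the Alexander trick, $u$ vanishes on classes supported in a disk. By the same trick and Lemma \ref{lem:rotation}, it vanishes on $\Ker(\lambda_j)$.

Let $x\in\pi_j(\Diff_\del(V))$. Its lift defines a class $y\in\pi_j(\Diff_\del(D))$ once we forget the action. Let $y'\in\pi_j(\Diff_\del(V))$ be a copy of $y$ supported in a small disk. The lift of $y'$ consists of $d$ disjoint copies of $y$, so $\lambda_j(dx-y')$ maps to zero in $\pi_j(\Diff(S^n))$. On the other hand, $u(dx-y')=d\,u(x)$, and $u$ factors through the image of $\lambda_j$. So the classes $\lambda_j(dx-y')$ span a subgroup of infinite rank. This proves (ii).

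Since $\Gamma_G(S^n)$ is abelian, for (i) it suffices to show that $\Ker(\P_G)$ is not finitely generated. For $n=4$ this follows from (ii). For $n\geq5$ the group $\Mod(S^n)$ is finite \cite{Cerf,KM}, so $\Ker(\P_G)$ has finite index in $\Gamma_G(S^n)$. By Lemma \ref{lem:rotation}, $\Ker(\lambda_0)$ is finite: for $n=5$ the space $\Diff_\del(D^3)$ is contractible \cite{Hat83}, and for $n\geq6$ the group $\pi_0(\Diff_\del(D^{n-1}))$ is finite. By Lemma \ref{lem:HW}, $\Gamma_G(S^n)$ is not finitely generated, and so neither is $\Ker(\P_G)$.
\end{proof}

\begin{thebibliography}{McC86b}

\bibitem[BH73]{BH} J. Birman and H. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973).

\bibitem[BBS24]{BBS} R. Boyd, C. Bregman and J. Steinebrunner, \emph{Moduli spaces of $3$-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[Bre72]{Bre} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

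\bibitem[BG23]{BG} R. Budney and D. Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

\bibitem[CJ94]{CJ} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered $3$-manifolds}, Invent. Math. 118 (1994).

\bibitem[Cer70]{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970).

\bibitem[CT22]{CT} L. Chen and B. Tshishiku, \emph{Nielsen realization for sphere twists on $3$-manifolds}, arXiv:2204.04820.

\bibitem[DL09]{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. 13 (2009).

\bibitem[FR40]{FR} D. Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte I, II}, Mat. Sbornik 8 (1940) and 9 (1941).

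\bibitem[Gab92]{Gab} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992).

\bibitem[Got65]{Got} D. Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. 87 (1965).

\bibitem[GL07]{GL} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007).

\bibitem[Hat83]{Hat83} A. Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq\mathrm O(4)$}, Ann. of Math. 117 (1983).

\bibitem[Hat]{HatN} A. Hatcher, \emph{Notes on basic $3$-manifold topology}.

\bibitem[HM90]{HM90} A. Hatcher and D. McCullough, \emph{Finite presentation of $3$-manifold mapping class groups}, in Groups of self-equivalences and related topics, Lecture Notes in Math. 1425, 1990.

\bibitem[HM97]{HM97} A. Hatcher and D. McCullough, \emph{Finiteness of classifying spaces of relative diffeomorphism groups of $3$-manifolds}, Geom. Topol. 1 (1997).

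\bibitem[HW73]{HWag} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6 (1973).

\bibitem[HW10]{HW} A. Hatcher and N. Wahl, \emph{Stabilization for mapping class groups of $3$-manifolds}, Duke Math. J. 155 (2010).

\bibitem[Igu84]{Igu} K. Igusa, \emph{What happens to Hatcher and Wagoner's formula for $\pi_0C(M)$ when the first Postnikov invariant of $M$ is nontrivial?}, in Lecture Notes in Math. 1046, 1984.

\bibitem[Jac80]{Jac} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, 1980.

\bibitem[Joh79]{Joh} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, 1979.

\bibitem[KM63]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963).

\bibitem[Lau73]{Lau} F. Laudenbach, \emph{Sur les $2$-sph\`eres d'une vari\'et\'e de dimension $3$}, Ann. of Math. 97 (1973).

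\bibitem[Luc24]{Luc1} T. Lucas, \emph{Birman--Hilden theory for $3$-manifolds}, arXiv:2408.07798.

\bibitem[Luc25]{Luc2} T. Lucas, \emph{Isotopy versus equivariant isotopy in dimensions three and higher}, arXiv:2508.11104.

\bibitem[Luf78]{Luft} E. Luft, \emph{Actions of the homeotopy group of an orientable $3$-dimensional handlebody}, Math. Ann. 234 (1978).

\bibitem[MH75]{MH} C. Maclachlan and W. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975).

\bibitem[Mar74]{Mar} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974).

\bibitem[MW21]{MW} D. Margalit and R. Winarski, \emph{Braid groups and mapping class groups: the Birman--Hilden theory}, Bull. London Math. Soc. 53 (2021).

\bibitem[McC86a]{McCcore} D. McCullough, \emph{Compact submanifolds of $3$-manifolds with boundary}, Quart. J. Math. 37 (1986).

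\bibitem[McC86b]{McCred} D. McCullough, \emph{Mappings of reducible $3$-manifolds}, Banach Center Publ. 18 (1986).

\bibitem[McC06]{McC06} D. McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. 6 (2006).

\bibitem[MS86]{MS} W. Meeks and P. Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. 86 (1986).

\bibitem[MY81]{MY} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981).

\bibitem[Sin21]{Sin} O. Singh, \emph{Pseudo-isotopies and diffeomorphisms of $4$-manifolds}, arXiv:2111.15658.

\bibitem[Wal68]{Wal} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[Zie73]{Zie} H. Zieschang, \emph{On the homeotopy groups of surfaces}, Math. Ann. 206 (1973).

\end{thebibliography}

\end{document}
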